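\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hmo}{Hmo}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
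\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Finite-dimensional dg algebras and separable motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we determine, over an arbitrary field, which smooth and proper dg algebras are derived Morita equivalent to a finite-dimensional one. They are exactly those whose integral noncommutative motive is a direct summand of the motive of a separable algebra. Over algebraically closed fields this is due to Orlov and Efimov. As a first application, we show that every smooth finite-dimensional dg algebra is equivalent to one with separable semi-simple part, even over an imperfect field. We then study base-change: the existence of a finite-dimensional model descends along extensions of coprime degrees, but not along Galois extensions. Finally, we prove that a smooth projective surface with a zero-cycle of degree one has such a model if and only if its Chow group of zero-cycles is universally trivial.
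\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Finite-dimensional models}
A dg algebra over a field $k$ is called \emph{finite-dimensional} if its underlying vector space is. This is much stronger than properness, which only concerns the cohomology. We say that a dg algebra $A$ has a \emph{finite-dimensional model} if it is derived Morita equivalent to a finite-dimensional one. The same terminology applies to a smooth projective variety $X$, through its category $\Perf(X)$ of perfect complexes.

Orlov \cite{Orlov} developed the theory of these algebras. He showed that their categories of perfect modules embed into categories glued from division algebras. Under a separability hypothesis on the semi-simple part, he also realized them on smooth projective varieties. Efimov \cite{EfimovWall}, \cite[Thm.~6.2]{EfimovECM} then proved that, for $A$ smooth and proper, $\Perf(A)$ embeds into a proper dg category with a full exceptional collection if and only if
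\begin{equation}\label{eq:Efimov}
[A]\in \mathrm{Im}\big(K_0(A^\op)\otimes K_0(A)\longrightarrow K_0(A^\op\otimes_k A)\big).
\end{equation}
When $k$ is algebraically closed, these results characterize the smooth and proper dg algebras with a finite-dimensional model. Over other fields \eqref{eq:Efimov} is sufficient but not necessary: it already fails for a separable quadratic field extension. Recently, Goodbody \cite{Goodbody} computed the additive invariants of those smooth finite-dimensional dg algebras whose semi-simple part is separable and whose differential kills all idempotents.

\subsection*{Motivating questions}
Let $k$ be an arbitrary field.

\smallskip
Question I: \textit{Which smooth and proper dg $k$-algebras have a finite-dimensional model?}

Question II: \textit{Can such a model always be chosen with separable semi-simple part?}

Question III: \textit{Does the existence of a model descend along field extensions?}

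Question IV: \textit{Which surfaces have a finite-dimensional model?}

\subsection*{Statement of results}
Let $U(A)$ be the noncommutative motive of $A$ with integral coefficients; see \S\ref{sub:motives}. We call it \emph{separable} if it is a direct summand of $U(S)$ for some separable $k$-algebra $S$. The motives of separable algebras were studied in \cite{MP,TVdB}. We call a dg category \emph{directed} if it is proper and has a semi-orthogonal decomposition $\langle\Perf(S_1),\ldots,\Perf(S_m)\rangle$ with each $S_i$ a separable $k$-algebra. The following result answers Questions I and II.

\begin{theorem}\label{thm:main1}
Let $A$ be a smooth and proper dg algebra over a field $k$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $A$ has a finite-dimensional model;
\item[(ii)] $A$ has a finite-dimensional model whose underlying algebra is separable modulo its radical;
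\item[(iii)] the motive $U(A)$ is separable;
\item[(iv)] $\Perf(A)$ is an admissible subcategory of a directed dg category.
\end{itemize}
\end{theorem}

In other words, a decomposition of the diagonal in $K$-theory suffices to produce a finite-dimensional algebra. The implication (iv)$\Rightarrow$(ii) is essentially Orlov's. Our proof of (iii)$\Rightarrow$(iv) follows Efimov's treatment of Wall's finiteness obstruction, carried out relative to a separable algebra. The implication (i)$\Rightarrow$(iii) requires a separate argument over imperfect fields, because a smooth finite-dimensional dg algebra is not assumed to have separable semi-simple part; see \S\ref{sec:inseparable}.

By (i)$\Rightarrow$(ii), any Morita invariant property known for smooth finite-dimensional dg algebras with separable semi-simple part holds for all smooth finite-dimensional dg algebras. Condition (iii) also controls base-change:

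\begin{theorem}\label{thm:main2}
Let $A$ be a smooth and proper dg $k$-algebra.
\begin{itemize}
\item[(i)] Let $k_1,\ldots,k_r$ be finite extensions of $k$ whose degrees have greatest common divisor $1$. If each $A_{k_j}$ has a finite-dimensional model over $k_j$, then $A$ has one over $k$.
\item[(ii)] Assume that $A$ has a finite-dimensional model. Then the Galois module $K_0(A_{k^{\mathrm{sep}}})$ is a direct summand of a permutation module. Moreover, for every field extension $F/k$, the map $K_0(A_F)\to K_0(A_{\overline F})$ is an injection of free abelian groups of finite rank.
\end{itemize}
\end{theorem}

Recall that a proper $k$-variety $X$ is \emph{universally $\CH_0$-trivial} if $\deg\colon \CH_0(X_F)\to\bbZ$ is bijective for every field extension $F/k$. We answer Question IV for surfaces of index one.

\begin{theorem}\label{thm:main3}
Let $X$ be a smooth projective geometrically connected surface over $k$ with a zero-cycle of degree one. Then $X$ has a finite-dimensional model if and only if it is universally $\CH_0$-trivial.
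\end{theorem}

This is a categorical counterpart of Gille's results \cite{Gille} on the Chow motives of geometrically rational surfaces. For surfaces of larger index we obtain only a necessary condition on zero-cycles; see Remark~\ref{rem:index}. Theorem~\ref{thm:main3} shows that the answer to Question III is negative in general:

\begin{corollary}\label{cor:examples}
\begin{itemize}
\item[(i)] There is a smooth projective real surface with real points which has no finite-dimensional model, although its complexification has one.
\item[(ii)] Every stably rational smooth projective surface has a finite-dimensional model. In particular, some geometrically rational surface over $\bbQ$ has rational points and a finite-dimensional model without being $\bbQ$-rational.
\end{itemize}
\end{corollary}

\noindent\textit{Conventions:} Modules are right modules and unadorned tensor products are taken over $k$. Semi-simple algebras are finite-dimensional and concentrated in degree zero. We write $A_F$ for $A\otimes F$ and $(-)^\natural$ for idempotent completion.

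\section{Dg categories and noncommutative motives}

\subsection{Dg categories}
We work in the $\infty$-category of small dg $k$-categories up to derived Morita equivalence. All limits, colimits and universal properties are meant in the homotopical sense. By \cite{Toen}, the category $\Fun(\Perf(A),\Perf(B))$ consists of the $A$-$B$-bimodules which are perfect over $B$. A dg algebra $A$ is \emph{smooth} if it is perfect over $A^\op\otimes A$, and \emph{proper} if its total cohomology is finite-dimensional. Separable algebras are smooth and proper.

We will use the following facts.
\begin{itemize}
\item[(F1)] Over a smooth dg algebra, every module with finite-dimensional total cohomology is perfect \cite[\S2]{TV}.
\item[(F2)] A smooth and proper dg algebra is a compact object of the $\infty$-category of dg algebras \cite[\S2]{TV}.
\item[(F3)] The gluing of two smooth dg categories along a perfect bimodule is smooth \cite{LS}. Together with (F1), this shows that directed dg categories are smooth.
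\item[(F4)] Given a thick subcategory $\cK\subset\cD$, functors out of $(\cD/\cK)^\natural$ are the functors out of $\cD$ which kill $\cK$. The formation of this quotient commutes with tensor products \cite{Drinfeld}.
\item[(F5)] Let $\mathcal T'$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal T$, such that every object of $\mathcal T$ is a direct summand of an object of $\mathcal T'$. An object of $\mathcal T$ lies in $\mathcal T'$ if and only if its class lies in the image of $K_0(\mathcal T')\to K_0(\mathcal T)$ \cite{Thomason}.
\item[(F6)] A finite-dimensional dg algebra $R$ has a nilpotent dg ideal $J_-$ such that $R/J_-$ is derived Morita equivalent to a semi-simple algebra \cite[\S2]{Orlov}.
\end{itemize}

\subsection{Noncommutative motives}\label{sub:motives}
Tabuada's additive category $\Hmo_0(k)$ \cite{Tabuada} has an object $U(A)$ for every dg algebra $A$, with
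\[
\Hom(U(A),U(B))=K_0\Fun(\Perf(A),\Perf(B)).
\]
Every morphism is the class of a functor, and $U(A\times B)=U(A)\oplus U(B)$. When $A$ and $B$ are smooth and proper, the above group is $K_0(A^\op\otimes B)$.

A field extension $F/k$ induces an additive base-change functor $\Hmo_0(k)\to\Hmo_0(F)$; see Marcolli--Tabuada \cite{MT}. Hence $A\mapsto K_0(A_F)$ is an additive functor on $\Hmo_0(k)$, natural in $F$. In the opposite direction, forgetting the $F$-linear structure gives an additive functor $\Hmo_0(F)\to\Hmo_0(k)$.

\begin{lemma}\label{lem:radical}
Let $R$ be a smooth finite-dimensional dg algebra. Then $U(R)$ is a direct summand of $U(B)$ for some semi-simple algebra $B$.
\end{lemma}

\begin{proof}
Let $J_-$ be as in (F6). The $R$-$(R/J_-)$-bimodule $M=\bigoplus_{n\geq0}J_-^n/J_-^{n+1}$ is finite-dimensional. It is therefore perfect over $R/J_-$, and defines a functor $\Perf(R)\to\Perf(R/J_-)$. By (F1), restriction defines a functor in the opposite direction. The composite is given by $M$, regarded as an $R$-bimodule. The $J_-$-adic filtration shows that $[M]=[R]$, and $[R]$ is the identity of $U(R)$.
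\end{proof}

\section{Inseparable factors}\label{sec:inseparable}

In this section we show that the inseparable factors of a semi-simple algebra are never needed to split off a smooth and proper motive.

\begin{proposition}\label{prop:inseparable}
Let $A$ be a smooth and proper dg algebra. If $U(A)$ is a direct summand of $U(B)$ for a semi-simple algebra $B$, then $U(A)$ is separable.
\end{proposition}

We may assume that $k$ has characteristic $p>0$. Write $B=\prod_iB_i$ with $B_i$ simple. Choose morphisms
\[
\alpha=(\alpha_i)\colon U(A)\to U(B),\qquad \beta=(\beta_i)\colon U(B)\to U(A)
\]
with $\beta\alpha=\sum_i\beta_i\alpha_i=1$. The endomorphisms of $U(A)$ which factor through the motive of a separable algebra form a two-sided ideal $I\subset\End(U(A))$, and we must prove that $1\in I$. We will show that $I$ contains a power of $p$ and also an integer prime to $p$.

Let $Z_i$ be the center of $B_i$, let $L_i$ be the separable closure of $k$ in $Z_i$, and put $q_i=[Z_i:L_i]$. This is a power of $p$, equal to $1$ exactly when $B_i$ is separable.

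\begin{lemma}\label{lem:power}
We have $q_i\beta_i\alpha_i\in I$ for every $i$. Consequently, $I$ contains a power of $p$.
\end{lemma}

\begin{proof}
We drop the index $i$. Since $Z/L$ is purely inseparable, the map $\Br(L)\to\Br(Z)$ is surjective, by a theorem of Hochschild \cite{Hochschild}. Up to Morita equivalence we may therefore assume that $B=C\otimes_LZ$, with $C$ central simple over $L$. The $k$-algebra $C$ is separable.

Restriction followed by extension of scalars, $\Perf(B)\to\Perf(C)\to\Perf(B)$, is given by the bimodule $C\otimes_L(Z\otimes_LZ)$. The ring $Z\otimes_LZ$ is local of length $q$, with residue field $Z$. Hence this bimodule has a filtration with $q$ quotients, all isomorphic to the diagonal bimodule $B$. It follows that $q\cdot\id_{U(B)}$ factors through $U(C)$. This proves the first claim, and $\max_iq_i$ then lies in $I$.
\end{proof}

Consider now the additive functor $\Lambda(-)=K_0(-\otimes\overline k)$ on $\Hmo_0(k)$. The group $\Lambda(A)$ is a direct summand of $\Lambda(B)$, so it is free of finite rank. We denote base-change to $\overline k$ by a bar, and the Grothendieck group of finite-dimensional modules by $G_0$.

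\begin{lemma}\label{lem:faithful}
The ring $\End(U(A))$ acts faithfully on $\Lambda(A)$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda(\gamma)=0$, and put $\delta=\alpha\gamma\beta$. Then $\Lambda(\delta)=0$ and $\gamma=\beta\delta\alpha$, so it is enough to show that $\delta=0$.

Since $B$ is semi-simple, $\End(U(B))=G_0(B^\op\otimes B)$. This group injects into $G_0(\overline B^\op\otimes_{\overline k}\overline B)$, because non-isomorphic simple modules acquire no common composition factor under a field extension. The composition multiplicities of a $\overline B$-bimodule $M$ are the numbers $\dim eMe'$, for $e$ and $e'$ primitive idempotents of $\overline B$. For the class $\overline\delta$, these numbers are the coordinates of the image of $\Lambda(\delta)[e\overline B]$ in $G_0(\overline B)$. They all vanish, so $\delta=0$.
\end{proof}

\begin{lemma}\label{lem:divisible}
The homomorphism $\Lambda(\beta_i)\colon\Lambda(B_i)\to\Lambda(A)$ is divisible by $q_i$.
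\end{lemma}

\begin{proof}
Represent $\beta_i$ by a $B_i$-$A$-bimodule $Y$ which is perfect over $A$. Since $A$ is proper and $B_i$ is semi-simple, $Y$ is also perfect as a left $B_i$-module. Hence $\overline Y$ is perfect over $\overline B_i$.

For every finite-dimensional $\overline B_i$-module $M$, the complex $M\otimes^{\mathbf L}_{\overline B_i}\overline Y$ thus has finite-dimensional total cohomology. It is perfect over $\overline A$ by (F1). Therefore $\Lambda(\beta_i)$ factors through the Cartan map $K_0(\overline B_i)\to G_0(\overline B_i)$.

Finally, $\overline B_i$ is a product of matrix algebras over the local rings $Z_i\otimes_{L_i}\overline k$, one for each $k$-embedding $L_i\to\overline k$. These rings have length $q_i$, so the Cartan matrix of $\overline B_i$ is $q_i$ times the identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inseparable}]
Let $\sigma\in I$ be the sum of the $\beta_i\alpha_i$ with $q_i=1$. By Lemma~\ref{lem:divisible}, $\Lambda(\sigma)$ is congruent to the identity modulo $p$. Its determinant is thus prime to $p$. By Lemma~\ref{lem:faithful} and the Cayley--Hamilton theorem, $\sigma$ is a root of the characteristic polynomial of $\Lambda(\sigma)$. Hence $\det\Lambda(\sigma)\in I$. Together with Lemma~\ref{lem:power}, this gives $1\in I$.
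\end{proof}

\section{Finite cell algebras}\label{sec:cells}

The two results of this section are due to Efimov \cite{EfimovWall} when the base $S$ is a product of copies of $k$. We need them for an arbitrary separable $k$-algebra $S$, so we give the proofs.

A \emph{dg $S$-ring} is a dg $k$-algebra $B$ with a homomorphism $S\to B$, not necessarily central. The free dg $S$-ring on a complex $V$ of $S$-bimodules is the tensor algebra $T_S(V)$.

\begin{definition}
Let $V$ be a finite-dimensional complex of $S$-bimodules and $\xi\colon V\to B$ a morphism. The \emph{cell attachment} along $\xi$ is the pushout of $B\leftarrow T_S(V)\to S$, where the second map sends $V$ to zero. A dg $S$-ring is \emph{finite} if it is obtained from $S$ by finitely many cell attachments.
\end{definition}

The algebra $S^\op\otimes S$ is semi-simple, so the usual constructions over a field apply. Every dg $S$-ring has a semi-free model $(T_S(W),d)$, and the finite ones are those for which $W$ can be taken finite-dimensional. In particular, every dg $S$-ring is a filtered colimit of finite ones.

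A cylinder for $(T_S(W),d)$ is given by the formula of Baues--Lemaire \cite{BL}:
\begin{equation}\label{eq:cylinder}
T_S(W'\oplus W''\oplus sW),\qquad d(sw)=w'-w''-s(dw).
\end{equation}
Here $W'$ and $W''$ are copies of $W$, $sW=W[1]$, and $s$ is extended as a derivation relative to the two inclusions of $T_S(W)$.

\subsection{The finiteness obstruction}
Let $E$ be a dg $S$-ring. We call an $E$-bimodule \emph{induced} if it has the form $E\otimes_SV\otimes_SE$, with $V$ a finite-dimensional complex of $S$-bimodules. Induced bimodules are perfect.

\begin{proposition}\label{prop:Wall}
Let $E$ be a dg $S$-ring which is smooth and proper over $k$. If $[E]\in K_0(E^\op\otimes E)$ is the class of an induced bimodule, then $E$ is finite.
\end{proposition}

\begin{proof}
The space of maps $E\to B$ of dg $S$-rings is a fiber of $\Map(E,B)\to\Map(S,B)$. By (F2), applied to $E$ and to $S$, it commutes with filtered colimits in $B$. Hence there are a finite dg $S$-ring $C$ and maps $i\colon E\to C$, $r\colon C\to E$ with $ri\simeq\id$.

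For an endomorphism $f$ of a dg $S$-ring, let $M(f)$ be its mapping torus, that is, the coequalizer of $f$ and the identity. We have $M(ir)\simeq M(ri)$; this is Mather's trick \cite{Mather}. Indeed, both corepresent pairs of maps $a\colon E\to B$ and $c\colon C\to B$ equipped with homotopies $a\simeq ci$ and $c\simeq ar$.

The torus $M(ir)$ is the pushout of the fold map $C\sqcup C\to C$ along $(\id,ir)\colon C\sqcup C\to C$. By \eqref{eq:cylinder}, the fold map is a finite composite of cell attachments. Thus $M(ir)$ is finite.

On the other hand, $M(ri)\simeq M(\id_E)$ is obtained by identifying the two ends of the cylinder \eqref{eq:cylinder} of a semi-free model $T_S(W)$ of $E$. The result is $T_E(\Omega[1])$, where
\[
\Omega=\ker(E\otimes_SE\to E)\cong E\otimes_SW\otimes_SE .
\]
So $T_E(\Omega[1])$ is a finite dg $S$-ring.

Consider the strictly full triangulated subcategory of $\Perf(E^\op\otimes E)$ generated by the induced bimodules. It contains $E\otimes E$, which corresponds to $V=S\otimes S$. Since $[\Omega]=[E\otimes_SE]-[E]$, it also contains $\Omega$, by (F5). Hence there is a sequence of bimodules
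\[
\Omega[1]=N_0\to N_1\to\cdots\to N_m=0,\qquad N_{j+1}=\cone(E\otimes_SV_j\otimes_SE\to N_j).
\]
The functor $T_E$ is a left adjoint, and $T_E(E\otimes_SV_j\otimes_SE)=E\sqcup T_S(V_j)$. Therefore $T_E(N_{j+1})$ is the cell attachment along $V_j\to T_E(N_j)$. After $m$ steps we reach $T_E(0)=E$, which is thus finite.
\end{proof}

\subsection{Compactification}

\begin{proposition}\label{prop:compactification}
Let $B$ be a finite dg $S$-ring. There exist a directed dg category $\cD$, a thick subcategory $\cK\subset\cD$ and an equivalence $(\cD/\cK)^\natural\simeq\Perf(B)$, such that the extension of scalars $G_B\colon\Perf(S)\to\Perf(B)$ lifts to a functor $G\colon\Perf(S)\to\cD$.
\end{proposition}

\begin{proof}
For $B=S$ take $\cD=\Perf(S)$ and $\cK=0$. Assume that $(\cD,\cK,G)$ has been constructed for $B$, and let $B'$ be the cell attachment along $\xi\colon V\to B$.

Regard $V$ as an endofunctor of $\Perf(S)$, and $\xi$ as a natural transformation $G_BV\to G_B$. A functor $\Perf(B')\to\cC$ is an object of $\cC$ with an action of $B'$. By the definition of $B'$, it therefore amounts to
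\begin{equation}\label{eq:universal}
\text{a functor }\Phi\colon\Perf(B)\to\cC\text{ and a null-homotopy of }\Phi(\xi).
\end{equation}

Since $S$ is smooth and proper, $\Fun(\Perf(S),-)$ is the tensor product with $\Perf(S^\op)$. By (F4), the functor
\[
\Fun(\Perf(S),\cD)/\Fun(\Perf(S),\cK)\longrightarrow\Fun(\Perf(S),\Perf(B))
\]
is fully faithful. Hence $\xi$ is represented by a roof $GV\leftarrow Z\xrightarrow{\ \zeta\ }G$, whose left arrow becomes invertible modulo $\cK$. Put $Y=\cone(\zeta)$ and let $u\colon G\to Y$ be the canonical map.

Write $\cD=\Perf(R)$, so that $Y$ is an $S$-$R$-bimodule with finite-dimensional total cohomology. Let $\cD'$ be the category of perfect modules over the triangular dg algebra
\[
T_{R\times S}(Y)=(R\times S)\oplus Y .
\]
It is proper and is glued from $\cD$ and $\Perf(S)$, so it is directed. By the universal property of tensor algebras, a functor $\cD'\to\cC$ is a triple
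\[
\Phi\colon\cD\to\cC,\qquad H\colon\Perf(S)\to\cC,\qquad v\colon\Phi Y\to H .
\]
The identity of $\cD'$ gives a universal such triple. Let $\cK'\subset\cD'$ be the thick subcategory generated by $\cK$ and by the value at $S$ of the cone of the universal map $vu\colon G\to H$.

By (F4), functors out of $(\cD'/\cK')^\natural$ are the triples for which $\Phi$ kills $\cK$ and $v\circ\Phi(u)$ is invertible. Given $\Phi$, such a pair $(H,v)$ is the same as an extension of $\id_{\Phi G}$ along $\Phi(u)$. Since $Y=\cone(\zeta)$, this is the same as a null-homotopy of $\Phi(\zeta)$, or equivalently of $\Phi(\xi)$. We have recovered \eqref{eq:universal}, so $(\cD'/\cK')^\natural\simeq\Perf(B')$. The required lift is $G$ followed by the inclusion $\cD\subset\cD'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}

The implication (ii)$\Rightarrow$(i) is clear. The implication (i)$\Rightarrow$(iii) is the combination of Lemma~\ref{lem:radical} and Proposition~\ref{prop:inseparable}.

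\subsection*{Implication (iii)$\Rightarrow$(iv)}
Choose a separable algebra $\Sigma$ and functors
\[
\alpha\colon\Perf(A)\to\Perf(\Sigma),\qquad\beta\colon\Perf(\Sigma)\to\Perf(A)
\]
with $[\beta\alpha]=[\id]$. We have $\beta=-\otimes_\Sigma Q$ for a $\Sigma$-$A$-bimodule $Q$ which is perfect over $A$. The bimodule defining $\alpha$ is perfect as a left $A$-module, by (F1). Taking its $A$-dual, we obtain a $\Sigma$-$A$-bimodule $P$, perfect over $A$, such that $\alpha=\mathbf R\!\Hom_A(P,-)$.

Choose $P$ and $Q$ cofibrant, and put
\[
E=\End_A(A\oplus P\oplus Q),\qquad S=k\times\Sigma\times\Sigma .
\]
Then $E$ is a dg $S$-ring which is derived Morita equivalent to $A$. Let $e_P,e_Q\in S$ be the idempotents corresponding to $P$ and $Q$. Under the equivalence, $\beta\alpha$ corresponds to the induced bimodule $Ee_P\otimes_\Sigma e_QE$. Hence $E$ is finite, by Proposition~\ref{prop:Wall}.

Proposition~\ref{prop:compactification} now provides a directed dg category $\cD$ and a quotient functor $\cD\to\Perf(E)$. Restriction along it is fully faithful on the derived categories of all modules. Since $E$ is proper, and $\cD$ is smooth by (F3), restriction preserves perfect modules, by (F1). We obtain a fully faithful functor $\Perf(E)\to\cD$. Like every functor between smooth and proper dg categories, it has both adjoints. Its image is therefore admissible.

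\subsection*{Implication (iv)$\Rightarrow$(ii)}
We follow \cite[\S3]{Orlov}. Let $\cD=\langle\Perf(S_1),\ldots,\Perf(S_m)\rangle$ be directed, and put $S=\prod_iS_i$, with idempotents $e_i$. The endomorphisms of the generator $\bigoplus_iS_i$ form a dg $S$-ring. By semi-orthogonality, it is quasi-isomorphic to a subring of the form
\[
R=S\oplus\bigoplus_{i<j}e_jRe_i .
\]

We construct a semi-free model $R'=(T_S(W),d)\to R$, with $W=\bigoplus_{i<j}e_jWe_i$, by induction on $j-i$. Suppose that the map constructed so far is a quasi-isomorphism on the components with $j-i<n$. For each pair with $j-i=n$, attach cells along the cohomology of the homotopy fiber of $e_jR'e_i\to e_jRe_i$. This makes the map a quasi-isomorphism on these components and does not change the earlier ones. Only finite-dimensional bimodules are attached, and $W^{\otimes_Sm}=0$. Hence $R'$ is finite-dimensional. The quotient of its underlying algebra by the radical is $S$.

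Every object of $\cD=\Perf(R')$ is a finite iterated extension of shifts of modules $eR'$, with $e\in S$ idempotent. In particular, the image of $A$ is represented by a cofibrant dg module $M$ whose underlying graded module is finitely generated and projective. The dg algebra $\End_{R'}(M)$ is then a finite-dimensional model of $A$. Modulo its radical, its underlying algebra is $\End_S(M\otimes_{R'}S)$, which is separable. This finishes the proof of Theorem~\ref{thm:main1}.

\section{Proof of Theorem~\ref{thm:main2}}

We begin with item (i). By Lemma~\ref{lem:radical}, applied over $k_j$, the identity of $U(A_{k_j})$ factors through the motive of a semi-simple $k_j$-algebra $B_j$. Forgetting the $k_j$-linear structure, we obtain the same factorization in $\Hmo_0(k)$. Extension followed by restriction of scalars,
\[
U(A)\longrightarrow U(A_{k_j})\longrightarrow U(A),
\]
is multiplication by $[k_j:k]$. Hence $[k_j:k]\cdot\id_{U(A)}$ factors through $U(B_j)$. Since the degrees generate the unit ideal of $\bbZ$, the motive $U(A)$ is a direct summand of $U(\prod_jB_j)$. We conclude by Proposition~\ref{prop:inseparable} and Theorem~\ref{thm:main1}.

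For item (ii), Theorem~\ref{thm:main1} exhibits $U(A)$ as a direct summand of $U(S)$, with $S$ separable. By base-change, the functor $F\mapsto K_0(A_F)$ is a direct summand of the functor $F\mapsto K_0(S_F)$. Each $S_F$ is semi-simple, so $K_0(S_F)$ is free on the finitely many simple modules. For $F=k^{\mathrm{sep}}$ this basis is permuted by the Galois group. The map $K_0(S_F)\to K_0(S_{\overline F})$ is injective, since distinct simple modules have no common composition factor after extension. Both assertions follow.

\section{Proof of Theorem~\ref{thm:main3}}

We first establish a criterion valid in every dimension. Its proof is the d\'evissage of Bloch--Srinivas \cite{BS}, applied to $K$-theory.

\begin{proposition}\label{prop:criterion}
Let $X$ be a smooth projective $k$-scheme. Assume that, for every finitely generated field extension $F/k$, the group $K_0(X_F)$ is generated by the images of the groups $K_0(X_L)$, where $L$ runs through the subfields of $F$ which are finite over $k$. Then $X$ has a finite-dimensional model.
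\end{proposition}

\begin{proof}
We have $\End(U(X))=K_0(X\times X)=G_0(X\times X)$, where $G_0$ now refers to coherent sheaves. Let $I$ be the subgroup of morphisms which factor through the motive of a semi-simple algebra.

Let $L/k$ be finite and $x,y\in K_0(X_L)$. The push-forward of $x\boxtimes_Ly$ along $X_L\times_LX_L\to X\times X$ lies in $I$. Indeed, the corresponding functor is the composite of $\mathbf R\Gamma(X_L,(-)_L\otimes x)$, with values in $\Perf(L)$, and of the functor which sends $L$ to the direct image of $y$ on $X$.

We show by Noetherian induction that, for every closed subscheme $Z\subset X$, the image of $G_0(X\times Z)$ lies in $I$. We may assume that $Z$ is integral, with function field $F$. Let $c\in G_0(X\times Z)$. By hypothesis, its restriction to $X_F$ is a sum of classes coming from elements $x_j\in K_0(X_{L_j})$, with $L_j\subset F$ finite over $k$.

The inclusion $L_j\subset F$ lifts the generic point of $Z$ to a point of $X_{L_j}$. Its closure $Z_j$ maps finitely and birationally onto $Z$. Let $c_j\in G_0(X\times Z)$ be the push-forward of $x_j\boxtimes_{L_j}\cO_{Z_j}$. The image of $c_j$ lies in $I$, and $c-\sum_jc_j$ vanishes on $X_F$. By the localization sequence, this difference comes from $G_0(X\times Z')$ for a proper closed subset $Z'\subset Z$. Its image lies in $I$ by induction.

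Taking $Z=X$, we find that $\id_{U(X)}\in I$. Proposition~\ref{prop:inseparable} and Theorem~\ref{thm:main1} now apply.
\end{proof}

Let $X$ be a surface as in Theorem~\ref{thm:main3}, and let $z$ be a zero-cycle of degree one.

\subsection*{Sufficiency}
Assume that $X$ is universally $\CH_0$-trivial, and let $F/k$ be a field extension. The group $K_0(X_F)$ is generated by the classes of line bundles and by the image of $\CH_0(X_F)=\bbZ\cdot z_F$. The class of $z_F$ is defined over $k$. By Proposition~\ref{prop:criterion}, it remains to show that each line bundle on $X_F$ is defined over a finite subextension.

The Albanese map from zero-cycles of degree zero on $X_{\overline k}$ is surjective. Hence the Albanese variety is trivial, and the Picard scheme $\Pic_{X/k}$ has dimension zero. Every $F$-point of $\Pic_{X/k}$ is therefore defined over a subfield $L\subset F$ which is finite over $k$.

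The obstruction to representing such an $L$-point by a line bundle lies in the kernel of $\Br(L)\to\Br(X_L)$. This kernel is killed by the degree of every closed point of $X_L$. It thus vanishes, because $\deg z=1$. Since $\Pic(X_F)$ injects into $\Pic_{X/k}(F)$, the claim follows.

\subsection*{Necessity}
Assume that $X$ has a finite-dimensional model. On a smooth surface the map $\CH_0\to K_0$ is injective, since its composite with the second Chern class is $-\id$; see \cite[\S15.3]{Fulton}. By Theorem~\ref{thm:main2}(ii), it follows that $\CH_0(X_F)\to\CH_0(X_{\overline F})$ is injective, and that its target is finitely generated.

The subgroup of classes of degree zero in $\CH_0(X_{\overline F})$ is divisible, being generated by images of Jacobians of curves. It is therefore zero. Hence $\deg\colon\CH_0(X_F)\to\bbZ$ is injective. It is surjective because of $z$. This finishes the proof of Theorem~\ref{thm:main3}.

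\begin{remark}\label{rem:index}
The proof of injectivity does not use $z$. Thus, for every smooth projective geometrically connected surface with a finite-dimensional model, the degree map on $\CH_0(X_F)$ is injective for all $F$. We do not prove the converse for surfaces without a zero-cycle of degree one.
\end{remark}

\subsection*{Proof of Corollary~\ref{cor:examples}}
For item (i), let $X$ be a smooth projective model over $\bbR$ of the conic bundle
\[
x^2+y^2=(t^2-1)(4-t^2).
\]
Its real locus has two connected components, lying over $1\leq t\leq2$ and $-2\leq t\leq-1$. Real points in different components are not rationally equivalent \cite{CTI}. By Theorem~\ref{thm:main3}, $X$ has no finite-dimensional model. Its complexification is rational, so it has one.

For item (ii), universal $\CH_0$-triviality is a stable birational invariant of smooth projective varieties, so Theorem~\ref{thm:main3} applies. A smooth projective model of $y^2+3z^2=x^3-2$ is stably rational but not rational over $\bbQ$, by Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS}. It has rational points, being stably rational, and gives the required example. \qed

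\end{document}
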